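\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Fw}{\ensuremath{\mathrm{F}_\omega}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\idx}[1]{\langle #1\rangle}
\newcommand{\quo}[1]{\ulcorner #1\urcorner}
\newcommand{\fquo}[1]{\lceil #1\rceil}
\newcommand{\ha}{\hat\alpha}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\abs}{\ms{abs}}
\newcommand{\app}{\ms{app}}
\newcommand{\tabs}{\ms{tabs}}
\newcommand{\tapp}{\ms{tapp}}
\newcommand{\ops}{\mathit{ops}}
\newcommand{\Exp}{\ms{Exp}}
\newcommand{\Code}{\ms{Code}}
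\newcommand{\code}{\ms{code}}
\newcommand{\Opt}{\ms{Opt}}
\newcommand{\none}{\ms{none}}
\newcommand{\some}{\ms{some}}
\newcommand{\Next}{\ms{Next}}
\newcommand{\Tree}{\ms{Tree}}
\newcommand{\mv}{\ms{mv}}
\newcommand{\id}{\ms{id}}
\newcommand{\nf}{\ms{nf}}
\newcommand{\inn}{\ms{in}}
\newcommand{\out}{\ms{out}}
\allowdisplaybreaks

\title{Typed Self-Evaluators for System F and System \Fw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A typed self-evaluator is a term of a calculus which maps the representation of
any closed term of the same calculus to the representation of its value, and
whose type expresses that evaluation preserves types. Brown and Palsberg
obtained one by extending System \Fw{} with recursive types and intensional type
functions, at the cost of normalization. We show that no extension is needed.
Pure System F and pure System \Fw{} each have a deep typed self-representation
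with a full normalizer, a call-by-name evaluator and a self-recognizer. Each of
these is a single closed polymorphic term, and is correct up to
$\beta$-conversion. Quotation is structural and performs no evaluation. We also
show that the deep representation which Brown and Palsberg gave for \Fw{} admits
no polymorphic self-evaluator. We avoid this obstruction by replacing the
abstract carrier of the representation with a type of infinite trees, in which
an evaluator can attach semantic values to code and later remove them. As an
application, we get the three Futamura projections in pure \Fw.
\end{abstract}

\section{Introduction}

This paper studies how much of its own evaluation a total typed language can
define. In the untyped $\lambda$-calculus, there is a term which recovers any
closed term from its representation, and also a term which computes the
representation of its normal form, if it has one \cite{mogensen}. In a typed
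calculus, a closed term $e : \tau$ should be represented by a normal term
$\quo{e} : \Exp\,\tau$, and the two operations should look as follows.
\begin{alignat*}{3}
  & \ms{unquote} &&: \forall a.\,\Exp\,a \ra a \qquad
    && \ms{unquote}\,[\tau]\,\quo{e} =_\beta e\\
  & \ms{norm} &&: \forall a.\,\Exp\,a \ra \Exp\,a \qquad
    && \ms{norm}\,[\tau]\,\quo{e} =_\beta \quo{\nf(e)}
\end{alignat*}
The first is called a \emph{self-recognizer}, and the second a
\emph{self-evaluator} or \emph{self-reducer}. The second is the more demanding,
since it has to find redexes, contract them, and rebuild typed syntax.

Normalization for System F, viewed as a function on G\"odel numbers, is not
definable in System F \cite{glt}. Brown and Palsberg \cite{bp16} observed that
diagonal arguments of this kind do not apply to typed representations. They gave
self-recognizers for System F and \Fw. For \Fw{} they also gave a \emph{deep}
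representation, that is, one which supports traversals of the syntax. They later
defined a self-evaluator \cite{bp17}, but in a non-normalizing extension of
\Fw. This leaves open whether System F and \Fw{} have self-evaluators, and
whether System F has a deep self-representation at all. We answer these
questions positively, with the following results.

\begin{enumerate}
  \item \textbf{Self-evaluation in the pure calculi.} Both System F and \Fw{}
  define $\ms{norm}$ and $\ms{unquote}$ at exactly the types above. They also
  define a call-by-name evaluator, which returns the representation of the weak
  head normal form with all unevaluated subterms intact
  (Theorem~\ref{thm:main}).

  \item \textbf{A deep representation of System F.} Quotation produces
  higher-order abstract syntax, with one constructor call for each node of the
  source. After erasing types, its output has linear size. In particular,
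  quotation does none of the work of evaluation. Every fold over the untyped
  syntax tree is definable.

  \item \textbf{Comparison with the known representation.} The deep
  representation of \cite{bp16} has no polymorphic self-evaluator
  (Theorem~\ref{thm:obstruction}). For \Fw, a variant of our representation
  converts to it by a closed term, and so supports all of its operations. This
  variant also has a self-applicable partial evaluator
  (Theorem~\ref{thm:functor}).
\end{enumerate}

Our evaluators follow Mogensen \cite{mogensen} in pairing the code of an
abstraction with a semantic function. The difficulty is in the typing. A
representation can be interpreted in any algebra, and the types of its subterms
are written in terms of the carrier of that algebra. To produce output in one
algebra, an evaluator has to run its input in a larger one, which holds semantic
values as well as code. Enlarging the carrier changes the types, and the output
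no longer fits. We therefore use carriers which can absorb this enlargement, so
that both algebras live on the same types.

\subsection{Outline of the Paper}

Section~\ref{sec:calculi} fixes the calculi and notation.
Section~\ref{sec:abstract} recalls the representation of Brown and Palsberg and
shows that it has no evaluator. Section~\ref{sec:trees} defines an auxiliary
type of trees, and Section~\ref{sec:rep} uses it to represent terms. The
evaluators are constructed in Section~\ref{sec:eval}, and the main theorems are
assembled in Section~\ref{sec:closed}. Sections~\ref{sec:related}
and~\ref{sec:conclusion} cover related work and remaining questions.

\section{Calculi}\label{sec:calculi}

\subsection{Syntax}

We use Church-style \Fw{} with its standard kinding and typing rules.
\begin{align*}
  \kappa &::= * \mid \kappa \ra \kappa\\
  \tau,\upsilon &::= \alpha \mid \tau \ra \upsilon \mid \forall\alpha{:}\kappa.\,\tau
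     \mid \lambda\alpha{:}\kappa.\,\tau \mid \tau\,\upsilon\\
  e &::= x \mid \lambda x{:}\tau.\,e \mid e\,e \mid \Lambda\alpha{:}\kappa.\,e \mid e\,[\tau]
\end{align*}
System F is the fragment whose only kind is $*$. We identify $\beta$-convertible
types, so every well-typed term has a unique type. Substitution is written with
braces, as in $e\{e'/x\}$.

Between terms, $=$ means $\beta$-conversion, generated by
$(\lambda x.\,e)\,e' = e\{e'/x\}$ and
$(\Lambda\alpha.\,e)\,[\upsilon] = e\{\upsilon/\alpha\}$. We do not assume
$\eta$. Reduction preserves types, and on well-typed terms it is confluent and
strongly normalizing \cite{girard,barendregt}. We write $\nf(e)$ for the normal
form of $e$. A well-typed normal term is either an abstraction with a normal
body, or it is \emph{neutral}: a variable applied to types and normal terms.

\begin{definition}[Call-by-name evaluation]
The relation $e \Downarrow v$ on closed well-typed terms is generated by three
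rules.
\begin{enumerate}
  \item $v \Downarrow v$, if $v$ is a term abstraction or a type abstraction.
  \item $e_1\,e_2 \Downarrow v$, if $e_1 \Downarrow \lambda x.\,e$ and
        $e\{e_2/x\} \Downarrow v$.
  \item $e_1\,[\upsilon] \Downarrow v$, if $e_1 \Downarrow \Lambda\alpha.\,e$ and
        $e\{\upsilon/\alpha\} \Downarrow v$.
\end{enumerate}
By normalization, each closed well-typed term evaluates to a unique $v$.
\end{definition}

\emph{Notational conventions.} Type variables without a kind annotation have kind
$*$, unless the context determines another kind. We omit annotations and type
arguments which can be read off from the stated types. Named type operators such
as $\Opt$ are abbreviations, expanded at each use, so they are available in
System F. We write $\id$ for $\lambda x.\,x$ and $f \circ g$ for
$\lambda x.\,f\,(g\,x)$.

\subsection{Encoded Types}

We use the following Church encodings.
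\begin{alignat*}{4}
  & \bot &&:= \forall R.\,R \qquad
  && A \times B &&:= \forall R.\,(A \ra B \ra R) \ra R\\
  & \top &&:= \forall R.\,R \ra R \qquad
  && \Opt\,A &&:= \forall R.\,R \ra (A \ra R) \ra R\\
  & \ms{Dir} &&:= \forall R.\,R \ra R \ra R \ra R \qquad
\end{alignat*}
We have $\star : \top$, pairs $(x,y)$ with projections $\ms{fst}$ and
$\ms{snd}$, and the constructors $\none$ and $\some$. For $u : \Opt\,A$ we write
$\ms{case}\,u\,z\,f$ for $u\,[R]\,z\,f$, so that $\ms{case}\,\none\,z\,f = z$
and $\ms{case}\,(\some\,x)\,z\,f = f\,x$. The three projections of type
$\ms{Dir}$ are $d_0$, $d_1$ and $d_2$.

Every kind has a closed dummy type, given by $D_* := \bot$ and
$D_{\kappa\ra\kappa'} := \lambda\alpha{:}\kappa.\,D_{\kappa'}$.

\section{Abstract Carriers}\label{sec:abstract}

We first recall the deep representation of \cite{bp16}, up to notation. It rests
on a translation of types which we will also need later.

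\begin{definition}[First index]\label{def:first}
Let $\Phi$ be a type operator on $*$. For $\tau : \kappa$ we define
$\tau^\circ : \kappa$ by
\begin{gather*}
  \alpha^\circ := \alpha \qquad
  (\tau \ra \upsilon)^\circ := \Phi\,\tau^\circ \ra \Phi\,\upsilon^\circ \qquad
  (\forall\alpha{:}\kappa.\,\tau)^\circ := \forall\alpha{:}\kappa.\,\Phi\,\tau^\circ\\
  (\lambda\alpha{:}\kappa.\,\tau)^\circ := \lambda\alpha{:}\kappa.\,\tau^\circ \qquad
  (\tau\,\upsilon)^\circ := \tau^\circ\,\upsilon^\circ
\end{gather*}
If $\Phi\,a = a$, then $\tau^\circ = \tau$.
\end{definition}

\begin{definition}[Brown--Palsberg representation]\label{def:bp}
Let $\Phi$ be a variable $F : * \ra *$, which we call the \emph{carrier}. We
assume four operations:
\begin{alignat*}{2}
  & \abs_0 &&: \forall a\,c.\,(F\,a \ra F\,c) \ra F\,(F\,a \ra F\,c)\\
  & \app_0 &&: \forall a\,c.\,F\,(F\,a \ra F\,c) \ra F\,a \ra F\,c\\
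  & \tabs_0 &&: \forall a.\,(\forall R.\,(\forall c.\,F\,c \ra R) \ra a \ra R) \ra a \ra F\,a\\
  & \tapp_0 &&: \forall a.\,F\,a \ra \forall c.\,(a \ra F\,c) \ra F\,c
\end{alignat*}
A term $e : \tau$ is translated to $Q_0(e) : F\,\tau^\circ$. Below,
$\pi = \forall\alpha{:}\kappa.\,\tau$ is the type of $\Lambda\alpha.\,e$.
\begin{alignat*}{2}
  & Q_0(x) &&:= x\\
  & Q_0(\lambda x.\,e) &&:= \abs_0\,(\lambda x.\,Q_0(e))\\
  & Q_0(e_1\,e_2) &&:= \app_0\,Q_0(e_1)\,Q_0(e_2)\\
  & Q_0(\Lambda\alpha.\,e) &&:= \tabs_0\,\ms{strip}^0_\pi\,(\Lambda\alpha.\,Q_0(e))\\
  & Q_0(e\,[\upsilon]) &&:= \tapp_0\,Q_0(e)\,(\lambda u.\,u\,[\upsilon^\circ])\\
  & \ms{strip}^0_\pi &&:= \Lambda R.\,\lambda f\,u.\,
      f\,[\tau^\circ\{D_\kappa/\alpha\}]\,(u\,[D_\kappa])
\end{alignat*}
For closed $e$, the representation $\overline{e}$ is $Q_0(e)$ abstracted over $F$
and the four operations. Let $U := (* \ra *) \ra *$. For $p : U$, let
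$\Exp_0\,p$ be the type of functions from $F$ and the four operations to
$F\,(p\,F)$. Then $\overline{e} : \Exp_0\,(\lambda F.\,\tau^\circ)$.
\end{definition}

\begin{theorem}[No evaluator over an abstract carrier]\label{thm:obstruction}
Let $v := \lambda y{:}\bot.\,y$, of type $\tau := \bot \ra \bot$, and let
$e := (\lambda x{:}\tau.\,x)\,v$. There is no closed \Fw{} term
$M : \forall p{:}U.\,\Exp_0\,p \ra \Exp_0\,p$ such that
$M\,[\lambda F.\,\tau^\circ]\,\overline{e}$ is $\beta\eta$-convertible to
$\overline{v}$.
\end{theorem}
\begin{proof}
We use the standard realizability interpretation. Let $\mathcal{T}$ be the set of
possibly open untyped $\lambda$-terms modulo $\beta\eta$. Interpret $*$ as the
powerset of $\mathcal{T}$, arrow kinds as full function spaces, $\forall$ as
intersection, and $A \ra B$ as the set of terms which map $A$ into $B$. By
induction on typing, the type erasure $|M'|$ of any closed term $M'$ lies in the
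interpretation of its type.

Fix distinct variables $z_1,z_2,z_3,z_4$, and let $H$ consist of the terms
$z_i\,M_1\,M_2$ with $i \in \{2,3,4\}$. Define $F_0(\emptyset) := H$, and
$F_0(A) := \mathcal{T}$ for non-empty $A$. Every set $F_0(A) \ra F_0(B)$
contains a constant function, so $F_0(F_0(A) \ra F_0(B)) = \mathcal{T}$. It
follows that $z_1$ realizes the type of $\abs_0$ at $F_0$. Since every value of
$F_0$ includes $H$, the variables $z_2$, $z_3$ and $z_4$ realize the types of
the other three operations.

Define $p(F_0) := \emptyset$, and let $p$ agree with the interpretation of
$\lambda F.\,\tau^\circ$ at all other arguments. We claim that $|\overline{e}|$
realizes $\Exp_0\,p$. At $F \neq F_0$ this follows from the typing of
$\overline{e}$. At $F_0$, take any realizer of the type of $\app_0$ and
instantiate it with $a := \mathcal{T}$ and $c := \emptyset$. This shows that it
maps any two terms into $F_0(\emptyset) = F_0(p(F_0))$. Since $e$ is an
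application, the claim follows.

If $M$ existed, then $|M|\,|\overline{e}|\,z_1\,z_2\,z_3\,z_4$ would lie in $H$.
But this term is convertible to $z_1\,(\lambda y.\,y)$, which is not in $H$ by
confluence of untyped $\beta\eta$-reduction.
\end{proof}

\section{Trees}\label{sec:trees}

We need a type from which stored elements of the same type can be retrieved,
even when these elements are variables. We use infinite binary trees, encoded as
functions from addresses to labels. An address is a state machine. After each
step, the machine may move to a new state type, and it supplies translations
between the old and the new states. This lets us prefix a step to an address in
such a way that taking the step returns to the original machine.

\begin{definition}[Trees]
\begin{alignat*}{2}
  & \Next\,Y &&:= \forall R.\,(\forall Y'.\,Y' \ra (Y' \ra Y) \ra (Y \ra Y') \ra R) \ra R\\
  & \Tree\,A &&:= \forall Y.\,Y \ra (Y \ra \ms{Dir}) \ra (Y \ra \Next\,Y) \ra A
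\end{alignat*}
For $f : Y \ra Y_1$, $g : Y_1 \ra Y$ and $m : \Next\,Y$, we define
$\mv\,f\,g\,m : \Next\,Y_1$ as
\[
  \Lambda R.\,\lambda k.\,m\,[R]\,
  (\Lambda Y'.\,\lambda y'\,i\,r.\,k\,[Y']\,y'\,(f \circ i)\,(r \circ g)).
\]
\end{definition}

Unfolding this definition gives
\begin{equation}\label{eq:mv}
  \mv\,f\,g\,(\mv\,f'\,g'\,m) = \mv\,(f \circ f')\,(g' \circ g)\,m.
\end{equation}
Moreover, $f$ and $g$ only occur applied to arguments. Hence, replacing them by
their $\eta$-expansions does not change $\mv\,f\,g\,m$ up to $\beta$-conversion.

\begin{definition}[Constructors]
For $a : A$ and $s,s_1,s_2 : \Tree\,A$, we define three trees.
\begin{alignat*}{2}
  & \ms{const}\,a &&:= \Lambda Y.\,\lambda y\,t\,n.\,a\\
  & \ms{shift}\,s &&:= \Lambda Y.\,\lambda y\,t\,n.\,n\,y\,[A]\,
     \big(\Lambda Y'.\,\lambda y'\,i\,r.\\
  & &&\hspace{5em} s\,[Y']\,y'\,(t \circ i)\,(\lambda w.\,\mv\,r\,i\,(n\,(i\,w)))\big)\\
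  & \ms{node}\,a\,s_1\,s_2 &&:= \Lambda Y.\,\lambda y\,t\,n.\,
     t\,y\,[A]\,a\,(\ms{shift}\,s_1\,[Y]\,y\,t\,n)\,(\ms{shift}\,s_2\,[Y]\,y\,t\,n)
\end{alignat*}
\end{definition}

\begin{definition}[Destructors]
For $s : \Tree\,A$ and $j \in \{1,2\}$, we define $\ms{root}\,s : A$ and
$\ms{sub}_j\,s : \Tree\,A$ by
\begin{alignat*}{2}
  & \ms{root}\,s &&:= s\,[\top]\,{\star}\,(\lambda w.\,d_0)\,
     (\lambda w.\,\Lambda R.\,\lambda k.\,k\,[\top]\,w\,\id\,\id)\\
  & \ms{sub}_j\,s &&:= \Lambda Y.\,\lambda y\,t\,n.\,s\,[\Opt\,Y]\,\none\,t^+\,n^+
\end{alignat*}
where the following abbreviations are in the scope of $Y$, $y$, $t$ and $n$:
\begin{alignat*}{2}
  & \rho &&:= \lambda u{:}\Opt\,Y.\,\ms{case}\,u\,y\,\id\\
  & t^+ &&:= \lambda u{:}\Opt\,Y.\,\ms{case}\,u\,d_j\,t\\
  & n^+ &&:= \lambda u{:}\Opt\,Y.\,\ms{case}\,u\,
     (\Lambda R.\,\lambda k.\,k\,[Y]\,y\,\some\,\rho)\,
     (\lambda w.\,\mv\,\some\,\rho\,(n\,w))
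\end{alignat*}
\end{definition}

\begin{definition}[Expansion]
For a term $M : \Tree\,A$, we write $\epsilon(M)$ for the term
\begin{align*}
  & \Lambda Y.\,\lambda y\,t\,n.\,M\,[Y]\,y\,(\lambda w.\,t\,w)\\
  & \hspace{2em}\big(\lambda w.\,\Lambda R.\,\lambda k.\,n\,w\,[R]\,
    (\Lambda Y'.\,\lambda y'\,i\,r.\,k\,[Y']\,y'\,(\lambda x.\,i\,x)\,(\lambda x.\,r\,x))\big).
\end{align*}
The last argument is the normal form of $\lambda w.\,\mv\,\id\,\id\,(n\,w)$. The
term $\epsilon(M)$ is an $\eta$-expansion of $M$, and it is normal when $M$ is
neutral.
\end{definition}

\begin{lemma}\label{lem:tree}
The following hold for arbitrary, possibly open, terms.
\begin{enumerate}
  \item $\ms{root}\,(\ms{const}\,a) = a$ and $\ms{root}\,(\ms{node}\,a\,s_1\,s_2) = a$.
  \item $\ms{sub}_j\,(\ms{node}\,a\,s_1\,s_2) = \epsilon(s_j)$.
  \item $\epsilon(M) = M$ whenever $M$ has the form $\ms{const}\,a$, or
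        $\epsilon(s)$, or $\ms{node}\,a\,s_1\,s_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is immediate, since $d_0$ selects $a$.

For the second part, we have $t^+\,\none = d_j$ and $\rho \circ \some = \id$.
Under the binders $Y$, $y$, $t$ and $n$, the left side therefore computes as
follows, using \eqref{eq:mv} in the last step.
\begin{align*}
  & \ms{shift}\,s_j\,[\Opt\,Y]\,\none\,t^+\,n^+\\
  & = s_j\,[Y]\,y\,(t^+ \circ \some)\,(\lambda w.\,\mv\,\rho\,\some\,(n^+\,(\some\,w)))\\
  & = s_j\,[Y]\,y\,(\lambda w.\,t\,w)\,(\lambda w.\,\mv\,\rho\,\some\,(\mv\,\some\,\rho\,(n\,w)))\\
  & = s_j\,[Y]\,y\,(\lambda w.\,t\,w)\,(\lambda w.\,\mv\,\id\,\id\,(n\,w))
\end{align*}

For the third part, each $M$ is an abstraction over $Y$, $y$, $t$ and $n$. We
have to show that its body is unchanged when $t$ is replaced by
$\lambda w.\,t\,w$ and $n$ by $\lambda w.\,\mv\,\id\,\id\,(n\,w)$. This is
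trivial for $\ms{const}\,a$, and follows from \eqref{eq:mv} for $\epsilon(s)$.
For a node, $t\,y$ is unchanged, and the body of $\ms{shift}\,s_j$ becomes
\begin{align*}
  & n\,y\,[A]\,\big(\Lambda Y'.\,\lambda y'\,i\,r.\,s_j\,[Y']\,y'\,(t \circ i)\\
  & \hspace{5em}(\lambda w.\,\mv\,(\lambda x.\,r\,x)\,(\lambda x.\,i\,x)\,
     (\mv\,\id\,\id\,(n\,(i\,w))))\big).
\end{align*}
This equals the original body by \eqref{eq:mv} and the observation following it.
\end{proof}

\section{Representation}\label{sec:rep}

\subsection{Carriers}

The labels of our trees have two components. One is reserved for evaluators. The
other serves ordinary traversals, and we consider two choices for it.

\begin{definition}[Frames]
A \emph{frame} consists of a list $\Theta$ of fresh type variables and two type
operators $\Phi$ and $G$ over $\Theta$. We use the following two frames.
\begin{alignat*}{4}
  & \text{Plain frame:}\quad && \Theta := (X : *,\ Z : *) \quad
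    && \Phi\,a := a \quad && G\,a := X \times (Z \ra a)\\
  & \text{Functor frame:}\quad && \Theta := (F : * \ra *) \quad
    && \Phi\,a := F\,a \quad && G\,a := F\,a
\end{alignat*}
The \emph{carrier} of a frame is the binary type operator
\[
  I\,a\,b := \Tree\,(G\,a \times \Opt\,b).
\]
\end{definition}

Until the end of Section~\ref{sec:folds}, we work in either frame and keep
$\Theta$ in the context. In the plain frame, all fixed terms which we define are
System F terms, and all translations map System F to itself.

\subsection{Types}

The first argument of $I$ will be the index $\tau^\circ$ of
Definition~\ref{def:first}. The second will be the type of semantic values.

\begin{definition}[Second index]
We set $*^\bullet := *$ and
$(\kappa_1 \ra \kappa_2)^\bullet := \kappa_1 \ra \kappa_1^\bullet \ra \kappa_2^\bullet$.
Each variable $\alpha : \kappa$ receives a fresh companion
$\ha : \kappa^\bullet$. For $\tau : \kappa$ we define
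$\tau^\bullet : \kappa^\bullet$ below, abbreviating
$I\,\tau^\circ\,\tau^\bullet$ as $\sem{\tau}$ when $\tau : *$.
\begin{gather*}
  \alpha^\bullet := \ha \qquad
  (\tau \ra \upsilon)^\bullet := \sem{\tau} \ra \sem{\upsilon} \qquad
  (\forall\alpha{:}\kappa.\,\tau)^\bullet :=
     \forall\alpha{:}\kappa.\,\forall\ha{:}\kappa^\bullet.\,\sem{\tau}\\
  (\lambda\alpha{:}\kappa.\,\tau)^\bullet :=
     \lambda\alpha{:}\kappa.\,\lambda\ha{:}\kappa^\bullet.\,\tau^\bullet \qquad
  (\tau\,\upsilon)^\bullet := \tau^\bullet\,\upsilon^\circ\,\upsilon^\bullet
\end{gather*}
The context $\sem{\Gamma}$ replaces each $\alpha : \kappa$ in $\Gamma$ by
$\alpha : \kappa,\ \ha : \kappa^\bullet$, and each $x : \tau$ by
$x : \sem{\tau}$. We write $M\,\idx{\tau}$ for $M\,[\tau^\circ]\,[\tau^\bullet]$.
\end{definition}

By induction on $\tau$, both translations have the stated kinds, and
\begin{equation}\label{eq:tysub}
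  (\tau\{\upsilon/\alpha\})^\circ = \tau^\circ\{\upsilon^\circ/\alpha\},\qquad
  (\tau\{\upsilon/\alpha\})^\bullet =
    \tau^\bullet\{\upsilon^\circ/\alpha,\,\upsilon^\bullet/\ha\}.
\end{equation}
Hence they respect conversion of types. Companion variables never occur in
$\tau^\circ$.

\subsection{Terms}

As in Definition~\ref{def:bp}, the operation for type abstraction treats the
quantified type as opaque. It receives auxiliary functions which give access to
the body.

\begin{definition}[Algebras]
An \emph{algebra} consists of four terms with the following types.
\begin{alignat*}{2}
  & \abs &&: \forall a\,b\,c\,d.\,(I\,a\,b \ra I\,c\,d) \ra
       I\,(\Phi\,a \ra \Phi\,c)\,(I\,a\,b \ra I\,c\,d)\\
  & \app &&: \forall a\,b\,c\,d.\,I\,(\Phi\,a \ra \Phi\,c)\,(I\,a\,b \ra I\,c\,d)
       \ra I\,a\,b \ra I\,c\,d\\
  & \tabs &&: \forall a\,b.\,\ms{Map}\,b \ra \ms{Get}\,a\,b \ra \ms{Strip}\,a\,b
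       \ra b \ra I\,a\,b\\
  & \tapp &&: \forall a\,b\,c\,d.\,I\,a\,b \ra (a \ra \Phi\,c) \ra (b \ra I\,c\,d)
       \ra I\,c\,d
\end{alignat*}
The auxiliary types are
\begin{alignat*}{3}
  & \ms{Map}\,b &&:= (\forall c\,d.\,I\,c\,d \ra I\,c\,d) \ra b \ra b\\
  & \ms{Get}\,a\,b &&:= (\forall c\,d.\,I\,c\,d \ra \Phi\,c) \ra b \ra a\\
  & \ms{Strip}\,a\,b &&:= (\forall c\,d.\,I\,c\,d \ra X) \ra b \ra X
     &&\quad\text{in the plain frame,}\\
  & \ms{Strip}\,a\,b &&:= \forall R.\,(\forall c.\,F\,c \ra R) \ra a \ra R
     &&\quad\text{in the functor frame.}
\end{alignat*}
From now on, $\abs$, $\app$, $\tabs$ and $\tapp$ are fresh variables of these
types, and $\ops$ is the list of these four variables.
\end{definition}

For $\pi = \forall\alpha{:}\kappa.\,\tau$, the following terms have the types
$\ms{Map}\,\pi^\bullet$, $\ms{Get}\,\pi^\circ\,\pi^\bullet$ and, in the plain
frame, $\ms{Strip}\,\pi^\circ\,\pi^\bullet$.
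\begin{alignat*}{2}
  & \ms{map}_\pi &&:= \lambda f\,u.\,\Lambda\alpha\,\ha.\,f\,\idx{\tau}\,(u\,\idx{\alpha})\\
  & \ms{get}_\pi &&:= \lambda f\,u.\,\Lambda\alpha.\,
     \big(f\,\idx{\tau}\,(u\,\idx{\alpha})\big)\{D_{\kappa^\bullet}/\ha\}\\
  & \ms{strip}_\pi &&:= \lambda f\,u.\,
     \big(f\,\idx{\tau}\,(u\,\idx{\alpha})\big)\{D_\kappa/\alpha,\,D_{\kappa^\bullet}/\ha\}
\end{alignat*}
In the functor frame we instead take $\ms{strip}_\pi := \ms{strip}^0_\pi$.

\begin{definition}[Quotation]\label{def:quote}
We define $Q(e)$ by recursion on a well-typed term $e$. In the second and third
clauses, the function has type $\tau \ra \upsilon$. In the last two, the
polymorphic term has type $\pi = \forall\alpha{:}\kappa.\,\tau$.
\begin{alignat*}{2}
  & Q(x) &&:= \epsilon(x)\\
  & Q(\lambda x{:}\tau.\,e) &&:=
     \epsilon\big(\abs\,\idx{\tau}\,\idx{\upsilon}\,(\lambda x{:}\sem{\tau}.\,Q(e))\big)\\
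  & Q(e_1\,e_2) &&:= \epsilon\big(\app\,\idx{\tau}\,\idx{\upsilon}\,Q(e_1)\,Q(e_2)\big)\\
  & Q(\Lambda\alpha{:}\kappa.\,e) &&:= \epsilon\big(\tabs\,\idx{\pi}\,
     \ms{map}_\pi\,\ms{get}_\pi\,\ms{strip}_\pi\,(\Lambda\alpha\,\ha.\,Q(e))\big)\\
  & Q(e\,[\upsilon]) &&:= \epsilon\big(\tapp\,\idx{\pi}\,\idx{\tau\{\upsilon/\alpha\}}\,Q(e)\,
     (\lambda u.\,u\,[\upsilon^\circ])\,(\lambda u.\,u\,\idx{\upsilon})\big)
\end{alignat*}
\end{definition}

\begin{example}
After erasing types and undoing the expansions $\epsilon$, the quotation of
$\Lambda\alpha.\,\lambda x{:}\alpha.\,(\lambda y{:}\alpha.\,y)\,x$ is
\[
  \tabs\,h\,h\,h\,\big(\abs\,(\lambda x.\,\app\,(\abs\,(\lambda y.\,y))\,x)\big),
  \qquad\text{where } h := \lambda f\,u.\,f\,u.
\]
The redex of the source is still present, as syntax.
\end{example}

\begin{lemma}\label{lem:quote}
If $\Gamma \vdash e : \tau$, then
$\Theta,\ops,\sem{\Gamma} \vdash Q(e) : \sem{\tau}$. The term $Q(e)$ is normal
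and determines $e$. The size of its type erasure is linear in the number of term
nodes of $e$.
\end{lemma}
\begin{proof}
Typing follows by induction on $e$, using \eqref{eq:tysub} for type application.
In each clause, $\epsilon$ is applied to a variable with normal arguments, so the
result is normal. The head variable identifies the clause. The annotations and
type arguments of $e$ can be read off from the first indices, because
$\tau^\circ$ is $\tau$ in the plain frame, and
$\tau^\circ\{\lambda a.\,a/F\}$ is $\tau$ in the functor frame. After erasure,
each clause places the recursive calls, once each, in a context of fixed size.
\end{proof}

\begin{lemma}[Substitution]\label{lem:subst}
We have $\epsilon(Q(e)) = Q(e)$, and for well-typed substitutions,
\[
  Q(e\{e'/x\}) = Q(e)\{Q(e')/x\},\qquad
  Q(e\{\upsilon/\alpha\}) = Q(e)\{\upsilon^\circ/\alpha,\,\upsilon^\bullet/\ha\}.
\]
\end{lemma}
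\begin{proof}
The first equation is an instance of Lemma~\ref{lem:tree}(3). The other two are
proved by induction on $e$. For term substitution, the case $e = x$ is the first
equation for $e'$, and the other cases hold because the types of subterms do not
change. For type substitution we use \eqref{eq:tysub}. It also shows that
$\ms{map}_\pi$, $\ms{get}_\pi$ and $\ms{strip}_\pi$ commute with substitution in
$\pi$, since the dummy types are closed.
\end{proof}

These equations remain true when an algebra is substituted for $\ops$, provided
that it does not mention variables of $\sem{\Gamma}$.

\section{Evaluators}\label{sec:eval}

Starting from the unknown algebra $\ops$, we build new algebras on the same
carrier. Their elements hold code of the original algebra in their subtrees, and
an optional semantic value at their root.

\subsection{Gluing}

For $v : \Opt\,b$ and $s,s_1,s_2 : I\,a\,b$, we define
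\begin{alignat*}{4}
  & \ms{glue}\,v\,s_1\,s_2 &&:= \ms{node}\,(\ms{fst}\,(\ms{root}\,s_1),\,v)\,s_1\,s_2 \qquad
  && \up s &&:= \ms{mark}\,\none\,s\\
  & \ms{mark}\,v\,s &&:= \ms{glue}\,v\,s\,s
  && \dn s &&:= \ms{sub}_1\,s\\
  & \ms{tag}\,s &&:= \ms{snd}\,(\ms{root}\,s)
\end{alignat*}
Here $\ms{tag}\,s$ has type $\Opt\,b$, and the others have type $I\,a\,b$. We
also use $\dn$ as a term of type $\forall a\,b.\,I\,a\,b \ra I\,a\,b$. For
$g := \ms{glue}\,v\,s_1\,s_2$, Lemma~\ref{lem:tree} gives
\begin{equation}\label{eq:glue}
  \ms{tag}\,g = v,\qquad \ms{sub}_j\,g = \epsilon(s_j),\qquad \epsilon(g) = g.
\end{equation}

\subsection{Normalization}

\begin{definition}[Normalizing algebra]
The algebra $\ops^N$ is given as follows. On the right sides, each variable of
$\ops$ receives the same type arguments as the operation being defined.
\begin{alignat*}{2}
  & \abs^N f &&:= \ms{mark}\,(\some\,f)\,\big(\abs\,(\lambda x.\,\dn(f\,(\up x)))\big)\\
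  & \app^N s\,t &&:= \ms{case}\,(\ms{tag}\,s)\,\big(\up(\app\,(\dn s)\,(\dn t))\big)\,
     (\lambda f.\,f\,t)\\
  & \tabs^N m\,g\,h\,u &&:= \ms{mark}\,(\some\,u)\,\big(\tabs\,m\,g\,h\,(m\,\dn\,u)\big)\\
  & \tapp^N s\,i\,j &&:= \ms{case}\,(\ms{tag}\,s)\,\big(\up(\tapp\,(\dn s)\,i\,j)\big)\,j
\end{alignat*}
We write $N(e)$ for $Q(e)\{\ops^N/\ops\}$.
\end{definition}

The definition is well-typed because of the second index. In $\app^N$, the tag
of $s$ has type $\Opt\,(I\,a\,b \ra I\,c\,d)$. In $\tapp^N$, it has type
$\Opt\,b$, and $b$ is the domain of $j$.

\begin{lemma}[Invariance]\label{lem:inv}
If $e$ is well-typed and reduces to $e'$, then $N(e) = N(e')$.
\end{lemma}
\begin{proof}
Each clause of $Q$ depends on subterms only through their quotations and their
types, and reduction preserves types. Thus it suffices to consider a redex at the
root. By \eqref{eq:glue}, we have
\[
  \ms{tag}\,N(\lambda x.\,e) = \some\,(\lambda x.\,N(e)),\qquad
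  \ms{tag}\,N(\Lambda\alpha.\,e) = \some\,(\Lambda\alpha\,\ha.\,N(e)).
\]
Together with Lemma~\ref{lem:subst}, this yields
\begin{alignat*}{3}
  & N((\lambda x.\,e)\,e_2) &&= \epsilon\big(N(e)\{N(e_2)/x\}\big) &&= N(e\{e_2/x\}),\\
  & N((\Lambda\alpha.\,e)\,[\upsilon]) &&=
     \epsilon\big(N(e)\{\upsilon^\circ/\alpha,\,\upsilon^\bullet/\ha\}\big)
     &&= N(e\{\upsilon/\alpha\}).
\end{alignat*}
These are the two required equations.
\end{proof}

For $\Gamma \vdash e : \tau$, let $N^\uparrow(e)$ be the result of substituting
$\up x$ for every term variable $x$ of $\Gamma$ in $N(e)$.

\begin{lemma}[Readback]\label{lem:readback}
Let $\Gamma \vdash e : \tau$ be normal. Then $\dn N^\uparrow(e) = Q(e)$. If $e$
is neutral, then also $\ms{tag}\,N^\uparrow(e) = \none$.
\end{lemma}
\begin{proof}
We use induction on $e$, and apply \eqref{eq:glue} throughout. In the neutral
cases, it is enough to write $N^\uparrow(e)$ as $\up M$ for some $M$ with
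$\epsilon(M) = Q(e)$.

For a variable, $N^\uparrow(x) = \epsilon(\up x) = \up x$. For $e_1\,e_2$ and
$e_1\,[\upsilon]$, the term $e_1$ is neutral, so the tag of $N^\uparrow(e_1)$ is
$\none$. The induction hypotheses then give
\begin{alignat*}{2}
  & N^\uparrow(e_1\,e_2) &&= \up\big(\app\,Q(e_1)\,Q(e_2)\big),\\
  & N^\uparrow(e_1\,[\upsilon]) &&= \up\big(\tapp\,Q(e_1)\,
      (\lambda u.\,u\,[\upsilon^\circ])\,(\lambda u.\,u\,\idx{\upsilon})\big),
\end{alignat*}
which have the required form.

For $\lambda x.\,e$, the function $f$ passed to $\abs^N$ satisfies
$f\,(\up x) = N^\uparrow(e)$, where the right side is formed in the context
extended with $x$. Hence
\[
  \dn N^\uparrow(\lambda x.\,e)
   = \epsilon\big(\abs\,(\lambda x.\,\dn N^\uparrow(e))\big)
   = \epsilon\big(\abs\,(\lambda x.\,Q(e))\big) = Q(\lambda x.\,e).
\]
For $\Lambda\alpha.\,e : \pi$, we have
\[
  \ms{map}_\pi\,\dn\,(\Lambda\alpha\,\ha.\,N^\uparrow(e))
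   = \Lambda\alpha\,\ha.\,\dn N^\uparrow(e) = \Lambda\alpha\,\ha.\,Q(e).
\]
Since $\tabs^N$ passes the three auxiliary functions unchanged to $\tabs$, we get
$\dn N^\uparrow(\Lambda\alpha.\,e) = Q(\Lambda\alpha.\,e)$.
\end{proof}

\subsection{Call-by-Name Evaluation}

A call-by-name evaluator must also remember the code of a term before
evaluation. We keep this code in the first subtree, and the code of the result in
the second.

\begin{definition}[Call-by-name algebra]
Let $\ms{keep}\,c\,r := \ms{glue}\,(\ms{tag}\,r)\,c\,(\ms{sub}_2\,r)$. The
algebra $\ops^W$ has $\abs^W := \abs^N$, $\tabs^W := \tabs^N$, and
\begin{alignat*}{2}
  & \app^W s\,t &&:= \ms{keep}\,(\app\,(\dn s)\,(\dn t))\,(\app^N s\,t)\\
  & \tapp^W s\,i\,j &&:= \ms{keep}\,(\tapp\,(\dn s)\,i\,j)\,(\tapp^N s\,i\,j)
\end{alignat*}
We define $W(e)$ and $W^\uparrow(e)$ from $\ops^W$ in the same way as $N(e)$ and
$N^\uparrow(e)$.
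\end{definition}

\begin{lemma}\label{lem:cbn}
For every well-typed $e$, we have $\dn W^\uparrow(e) = Q(e)$. If $e$ is closed
and $e \Downarrow v$, then $\ms{tag}\,W(e) = \ms{tag}\,W(v)$ and
$\ms{sub}_2\,W(e) = Q(v)$.
\end{lemma}
\begin{proof}
The first claim is by induction on $e$. The cases of variables and abstractions
are those of Lemma~\ref{lem:readback}. The two application cases follow from
$\dn\,\epsilon(\ms{keep}\,c\,r) = \epsilon(c)$ and the induction hypotheses.

The second claim is by induction on $e \Downarrow v$. If $e = v$ is an
abstraction, then $W(v)$ has the form $\ms{mark}\,(\some\,u)\,c$. Its two
subtrees agree, so $\ms{sub}_2\,W(v) = \dn W(v) = Q(v)$ by the first claim.

Next, let $e = e_1\,e_2$ with $e_1 \Downarrow \lambda x.\,e_3$ and
$e' \Downarrow v$, where $e' := e_3\{e_2/x\}$. By the induction hypothesis for
$e_1$, the tag of $W(e_1)$ is $\some\,(\lambda x.\,W(e_3))$. By
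Lemma~\ref{lem:subst}, it follows that $\app^N W(e_1)\,W(e_2) = W(e')$. Thus
$W(e) = \ms{keep}\,c\,W(e')$ for some $c$. By \eqref{eq:glue} and the induction
hypothesis for $e'$,
\[
  \ms{tag}\,W(e) = \ms{tag}\,W(e') = \ms{tag}\,W(v),\qquad
  \ms{sub}_2\,W(e) = \epsilon(Q(v)) = Q(v).
\]

Finally, let $e = e_1\,[\upsilon]$ with $e_1 \Downarrow \Lambda\alpha.\,e_3$ and
$e' \Downarrow v$, where $e' := e_3\{\upsilon/\alpha\}$. The tag of $W(e_1)$ is
$\some\,(\Lambda\alpha\,\ha.\,W(e_3))$, so the call of $\tapp^N$ returns
$W(e_3)\{\upsilon^\circ/\alpha,\,\upsilon^\bullet/\ha\}$. This is $W(e')$ by
Lemma~\ref{lem:subst}, and we conclude as in the previous case.
\end{proof}

\subsection{Evaluators on Code}

Let $\Code\,a\,b$ be the type of curried functions from the four operations to
$I\,a\,b$. For closed $e : \tau$, we put
$\code(e) := \lambda\,\ops.\,Q(e) : \Code\,\tau^\circ\,\tau^\bullet$. We define
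two terms of type $\forall a\,b.\,\Code\,a\,b \ra \Code\,a\,b$:
\begin{alignat*}{2}
  & \ms{norm}_1 &&:= \Lambda a\,b.\,\lambda c.\,\lambda\,\ops.\,\ms{sub}_1\,(c\;\ops^N)\\
  & \ms{eval}_1 &&:= \Lambda a\,b.\,\lambda c.\,\lambda\,\ops.\,\ms{sub}_2\,(c\;\ops^W)
\end{alignat*}

\begin{lemma}\label{lem:code}
For closed $e : \tau$, we have
$\ms{norm}_1\,\idx{\tau}\,\code(e) = \code(\nf(e))$. If $e \Downarrow v$, then
$\ms{eval}_1\,\idx{\tau}\,\code(e) = \code(v)$.
\end{lemma}
\begin{proof}
The first left side is $\lambda\,\ops.\,\dn N(e)$. By Lemma~\ref{lem:inv}, we may
replace $e$ by $\nf(e)$. This term is closed, so Lemma~\ref{lem:readback} gives
$\dn N(\nf(e)) = Q(\nf(e))$. The second left side is
$\lambda\,\ops.\,\ms{sub}_2\,W(e)$, to which Lemma~\ref{lem:cbn} applies.
\end{proof}

\section{Closed Representations}\label{sec:closed}

It remains to define ordinary traversals and to abstract over $\Theta$.

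\subsection{Folds}\label{sec:folds}

Fix an instantiation of $\Theta$, and read $\Phi$, $G$, $I$ and $Q$ under it. Let
$C$ be a type operator which is a retract of $G$, in the sense that there are
polymorphic terms $\ms{put} : C\,a \ra G\,a$ and $\ms{take} : G\,a \ra C\,a$ with
$\ms{take}\,(\ms{put}\,x) = x$. We define polymorphic terms
$\inn : C\,a \ra I\,a\,b$ and $\out : I\,a\,b \ra C\,a$ by
\[
  \inn\,x := \ms{const}\,(\ms{put}\,x,\,\none),\qquad
  \out\,s := \ms{take}\,(\ms{fst}\,(\ms{root}\,s)).
\]

\begin{definition}[Fold algebra]
Assume given terms
\begin{alignat*}{2}
  & k_1 &&: \forall a\,c.\,(C\,a \ra C\,c) \ra C\,(\Phi\,a \ra \Phi\,c)\\
  & k_2 &&: \forall a\,c.\,C\,(\Phi\,a \ra \Phi\,c) \ra C\,a \ra C\,c\\
  & k_3 &&: \forall a\,b.\,\ms{Get}\,a\,b \ra \ms{Strip}\,a\,b \ra b \ra C\,a\\
  & k_4 &&: \forall a\,c.\,C\,a \ra (a \ra \Phi\,c) \ra C\,c
\end{alignat*}
They determine an algebra $\ops^k$:
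\begin{alignat*}{4}
  & \abs^k f &&:= \inn\,(k_1\,(\out \circ f \circ \inn)) \qquad
  && \tabs^k m\,g\,h\,u &&:= \inn\,(k_3\,g\,h\,u)\\
  & \app^k s\,t &&:= \inn\,(k_2\,(\out\,s)\,(\out\,t)) \qquad
  && \tapp^k s\,i\,j &&:= \inn\,(k_4\,(\out\,s)\,i)
\end{alignat*}
They also determine a translation of terms $e : \tau$ to terms
$K(e) : C\,\tau^\circ$, in which a variable $x : \upsilon$ has type
$C\,\upsilon^\circ$:
\begin{gather*}
  K(x) := x \qquad K(\lambda x.\,e) := k_1\,(\lambda x.\,K(e)) \qquad
  K(e_1\,e_2) := k_2\,K(e_1)\,K(e_2)\\
  K(\Lambda\alpha.\,e) := k_3\,\ms{get}_\pi\,\ms{strip}_\pi\,(\Lambda\alpha\,\ha.\,\inn\,K(e))\\
  K(e\,[\upsilon]) := k_4\,K(e)\,(\lambda u.\,u\,[\upsilon^\circ])
\end{gather*}
\end{definition}

\begin{lemma}\label{lem:fold}
For closed well-typed $e$, we have $\out\,(\code(e)\;\ops^k) = K(e)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:tree} gives $\out\,(\inn\,x) = x$ and
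$\epsilon(\inn\,x) = \inn\,x$. We show for open $e$ that substituting $\ops^k$
for $\ops$ in $Q(e)$, and $\inn\,x$ for each free term variable $x$ of $e$,
yields $\inn\,K(e)$. This is an induction on $e$. In every case the second
equation removes the outer $\epsilon$, and the first equation cancels each $\out$
against the $\inn$ supplied by an induction hypothesis. The lemma follows by
applying $\out$ once more.
\end{proof}

We need three instances of this construction.

\textbf{Recognition.} In the plain frame, instantiate $X$ and $Z$ with $\top$. In
the functor frame, instantiate $F$ with $\lambda a.\,a$. In both cases
$\Phi\,a = a$, and $C\,a := a$ is a retract of $G\,a$; in the plain frame we use
$\ms{put}\,x := (\star,\,\lambda z.\,x)$ and
$\ms{take}\,g := \ms{snd}\,g\,{\star}$. Set
\[
  k_1\,f := f \qquad k_2\,f\,x := f\,x \qquad
  k_3\,g\,h\,u := g\;\out\;u \qquad k_4\,x\,i := i\,x.
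\]
Then $K(e) = e$ by induction. The only case which needs comment is
$K(\Lambda\alpha.\,e) = \Lambda\alpha.\,K(e)\{D_{\kappa^\bullet}/\ha\}$. This is
$\Lambda\alpha.\,e$, because $K(e) = e$ and $\ha$ does not occur in $e$. We call
this algebra $\ops^{\ms{rec}}$.

\textbf{Untyped syntax.} The Church encoding of untyped higher-order syntax is
\[
  \ms{Syn} := \forall X.\,((X \ra X) \ra X) \ra (X \ra X \ra X)
     \ra (X \ra X) \ra (X \ra X) \ra X.
\]
A closed term $e$ has the syntax tree
$\ms{syn}(e) := \Lambda X.\,\lambda z_1\,z_2\,z_3\,z_4.\,S(e)$, where
\begin{gather*}
  S(x) := x \qquad S(\lambda x.\,e) := z_1\,(\lambda x.\,S(e)) \qquad
  S(e_1\,e_2) := z_2\,S(e_1)\,S(e_2)\\
  S(\Lambda\alpha.\,e) := z_3\,S(e) \qquad S(e\,[\upsilon]) := z_4\,S(e).
\end{gather*}
In the plain frame, instantiate $Z$ with $\bot$. Then $C\,a := X$ is a retract of
$G\,a$, with $\ms{put}\,x := (x,\,\lambda z.\,z\,[a])$ and
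$\ms{take} := \ms{fst}$. Set
\[
  k_1 := z_1 \qquad k_2 := z_2 \qquad
  k_3\,g\,h\,u := z_3\,(h\;\out\;u) \qquad k_4\,x\,i := z_4\,x.
\]
Then $K(e) = S(e)$ by induction. For a type abstraction, $\ms{strip}_\pi$
substitutes dummy types for $\alpha$ and $\ha$, and neither occurs in $S(e)$. We
call this algebra $\ops^{\ms{syn}}$.

\textbf{The Brown--Palsberg representation.} In the functor frame, let $C := F$,
with the identity as retraction. With the operations of
Definition~\ref{def:bp}, set
\begin{gather*}
  k_1 := \abs_0 \qquad k_2 := \app_0\\
  k_3\,g\,h\,u := \tabs_0\,h\,(g\;\out\;u) \qquad k_4\,x\,i := \tapp_0\,x\,i.
\end{gather*}
Then $K(e) = Q_0(e)$ by induction. For a type abstraction we use that
$\ms{strip}_\pi$ is $\ms{strip}^0_\pi$, and that $\ha$ does not occur in
$Q_0(e)$. We call this algebra $\ops^{\ms{bp}}$.

\subsection{Self-Evaluation}

The second index depends on $X$ and $Z$, so in System F it cannot be a parameter
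of the type of closed representations. We hide it by existential quantification.

\begin{definition}[Closed representation]
In the plain frame, and for closed $e : \tau$, we define
\begin{alignat*}{2}
  & \Exp\,a &&:= \forall X\,Z\,R.\,(\forall b.\,\Code\,a\,b \ra R) \ra R\\
  & \quo{e} &&:= \Lambda X\,Z\,R.\,\lambda k.\,k\,[\tau^\bullet]\,\code(e)
\end{alignat*}
\end{definition}

\begin{theorem}[Self-evaluation in System F and \Fw]\label{thm:main}
There are closed System F terms
\begin{gather*}
  \ms{norm},\ \ms{eval} : \forall a.\,\Exp\,a \ra \Exp\,a\\
  \ms{unquote} : \forall a.\,\Exp\,a \ra a \qquad
  \ms{syntax} : \forall a.\,\Exp\,a \ra \ms{Syn}
\end{gather*}
with the following properties. Let $L$ be System F or \Fw, and let $e : \tau$ be
a closed term of $L$.
\begin{enumerate}
  \item $\quo{e}$ is a closed normal term of $L$ with type $\Exp\,\tau$. It
        determines $e$, and its type erasure has size linear in that of $e$.
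  \item $\ms{norm}\,[\tau]\,\quo{e} =_\beta \quo{\nf(e)}$.
  \item $\ms{eval}\,[\tau]\,\quo{e} =_\beta \quo{v}$, where $e \Downarrow v$.
  \item $\ms{unquote}\,[\tau]\,\quo{e} =_\beta e$.
  \item $\ms{syntax}\,[\tau]\,\quo{e} =_\beta \ms{syn}(e)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first part follows from Lemma~\ref{lem:quote} and $\tau^\circ = \tau$. Define
\begin{alignat*}{2}
  & \ms{norm} &&:= \Lambda a.\,\lambda x.\,\Lambda X\,Z\,R.\,\lambda k.\,
      x\,[X]\,[Z]\,[R]\,(\Lambda b.\,\lambda c.\,k\,[b]\,(\ms{norm}_1\,[a]\,[b]\,c))\\
  & \ms{eval} &&:= \Lambda a.\,\lambda x.\,\Lambda X\,Z\,R.\,\lambda k.\,
      x\,[X]\,[Z]\,[R]\,(\Lambda b.\,\lambda c.\,k\,[b]\,(\ms{eval}_1\,[a]\,[b]\,c))\\
  & \ms{unquote} &&:= \Lambda a.\,\lambda x.\,
      x\,[\top]\,[\top]\,[a]\,(\Lambda b.\,\lambda c.\,\out\,(c\;\ops^{\ms{rec}}))\\
  & \ms{syntax} &&:= \Lambda a.\,\lambda x.\,\Lambda X.\,\lambda z_1\,z_2\,z_3\,z_4.\,
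      x\,[X]\,[\bot]\,[X]\,(\Lambda b.\,\lambda c.\,\out\,(c\;\ops^{\ms{syn}}))
\end{alignat*}
where each $\out$ belongs to the accompanying fold. When $x$ is $\quo{e}$, the
variables $b$ and $c$ are instantiated with $\tau^\bullet$ and $\code(e)$. Parts
(2) and (3) now follow from Lemma~\ref{lem:code}, and parts (4) and (5) from
Lemma~\ref{lem:fold}.
\end{proof}

\emph{Remark.} The right sides of (2), (3) and (5) are normal, so the left sides
reduce to them. There is no conflict with the undefinability of normalization on
G\"odel numbers. To transfer $\ms{norm}$ to untyped codes, we would need a term
which maps $\ms{syn}(e)$ back to $\quo{e}$, and the theorem provides only the
opposite direction.

\subsection{Partial Evaluation}

In \Fw{} we can keep both indices visible. This makes it possible to combine
closed representations. In the functor frame, for $p,q : U$ and closed $e : \tau$,
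we put
\begin{gather*}
  \Exp'\,p\,q := \forall F.\,\Code\,(p\,F)\,(q\,F) \qquad
  E(\tau) := \Exp'\,(\lambda F.\,\tau^\circ)\,(\lambda F.\,\tau^\bullet)\\
  \fquo{e} := \Lambda F.\,\code(e) : E(\tau).
\end{gather*}
By Lemma~\ref{lem:quote}, $\fquo{e}$ is again closed and normal, and determines
$e$.

\begin{theorem}\label{thm:functor}
There are closed \Fw{} terms
\begin{alignat*}{2}
  & \ms{norm}',\ \ms{eval}' &&: \forall p\,q{:}U.\,\Exp'\,p\,q \ra \Exp'\,p\,q\\
  & \ms{unquote}' &&: \forall p\,q{:}U.\,\Exp'\,p\,q \ra p\,(\lambda a.\,a)\\
  & \ms{convert} &&: \forall p\,q{:}U.\,\Exp'\,p\,q \ra \Exp_0\,p
\end{alignat*}
which map $\fquo{e}$ to $\fquo{\nf(e)}$, $\fquo{v}$, $e$ and $\overline{e}$
respectively, where $e \Downarrow v$. There is also a closed polymorphic term
$\ms{mix}$, with an instance
$\ms{mix}_{\tau,\upsilon} : E(\tau \ra \upsilon) \ra E(\tau) \ra E(\upsilon)$ for
all closed types $\tau$ and $\upsilon$, such that
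\[
  \ms{mix}_{\tau,\upsilon}\,\fquo{f}\,\fquo{e} =_\beta \fquo{\nf(f\,e)}.
\]
\end{theorem}
\begin{proof}
Leaving the abstractions over $p$ and $q$ implicit, we define
\begin{alignat*}{2}
  & \ms{norm}'\,x &&:= \Lambda F.\,\ms{norm}_1\,(x\,[F])\\
  & \ms{eval}'\,x &&:= \Lambda F.\,\ms{eval}_1\,(x\,[F])\\
  & \ms{unquote}'\,x &&:= \out\,(x\,[\lambda a.\,a]\;\ops^{\ms{rec}})\\
  & \ms{convert}\,x &&:= \Lambda F.\,\lambda\,\abs_0\,\app_0\,\tabs_0\,\tapp_0.\,
      \out\,(x\,[F]\;\ops^{\ms{bp}})
\end{alignat*}
Their equations follow from Lemmas~\ref{lem:code} and~\ref{lem:fold}. For
$\ms{mix}$, we abstract over $p,q,p',q' : U$, then over
\[
  x : \Exp'\,\big(\lambda F.\,F\,(p\,F) \ra F\,(p'\,F)\big)\,
      \big(\lambda F.\,I\,(p\,F)\,(q\,F) \ra I\,(p'\,F)\,(q'\,F)\big)
\]
and $y : \Exp'\,p\,q$, and we return
\[
  \ms{norm}'\,\big(\Lambda F.\,\lambda\,\ops.\,
    \epsilon(\app\,(x\,[F]\;\ops)\,(y\,[F]\;\ops))\big) : \Exp'\,p'\,q'.
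\]
For $x = \fquo{f}$ and $y = \fquo{e}$, the argument of $\ms{norm}'$ is
$\fquo{f\,e}$ by Definition~\ref{def:quote}.
\end{proof}

\begin{example}[Futamura projections \cite{futamura}]
Every instance of $\ms{mix}$ is a closed \Fw{} term, so it can itself be quoted.
Let $m_1 := \ms{mix}_{\tau,\upsilon}$, and let $m_2$ and $m_3$ be the instances
of $\ms{mix}$ whose first arguments have the types of $\fquo{m_1}$ and
$\fquo{m_2}$ respectively. For an interpreter $f : \tau \ra \upsilon$ and a source
program $e : \tau$, both closed, we define
\[
  \ms{target} := m_1\,\fquo{f}\,\fquo{e} \quad
  \ms{compiler} := m_2\,\fquo{m_1}\,\fquo{\fquo{f}} \quad
  \ms{cogen} := m_3\,\fquo{m_2}\,\fquo{\fquo{m_1}}.
\]
Theorem~\ref{thm:functor} gives
\begin{gather*}
  \ms{unquote}'\,\ms{target} = f\,e \qquad
  \ms{unquote}'\,\ms{compiler}\,\fquo{e} = \ms{target}\\
  \ms{unquote}'\,\ms{cogen}\,\fquo{\fquo{f}} = \ms{compiler}.
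\end{gather*}
\end{example}

\section{Related Work}\label{sec:related}

Pfenning and Lee \cite{pfenninglee} study typed self-interpretation for
polymorphic $\lambda$-calculi. They represent System F in \Fw, and \Fw{} in an
extension with kind polymorphism, so that the metalanguage is always stronger
than the object language. Rendel, Ostermann and Hofer \cite{rendel} obtain a
self-recognizer in an extension of \Fw{} which is not normalizing. Brown and
Palsberg \cite{bp15} obtain one for System U, which is not normalizing either.

The closest earlier work is that of Brown and Palsberg on \Fw{}
\cite{bp16,bp17}. From \cite{bp16} we take the four operations, the first index,
and the treatment of quantifiers through strip and instantiation functions. A
function for mapping under a quantifier, like our $\ms{map}_\pi$, is used in
\cite{bp17}. Their evaluators inspect representations by pattern matching, with
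recursive types and type equality proofs. Ours are folds, and need neither. In
\cite{bp18} they construct typed Futamura projections in the same extended
calculus, and also study the efficiency of specialized programs, which we do not.

The algorithm behind $\ops^N$ is that of Mogensen's untyped self-reducer
\cite{mogensen}. Its correctness proof, by invariance and readback, is the usual
one for normalization by evaluation \cite{bergerschwichtenberg,coquanddybjer}.
Altenkirch, Hofmann and Streicher \cite{ahs} apply this method to a polymorphic
calculus, working in a richer metalanguage.

Carette, Kiselyov and Shan \cite{carette} write a typed partial evaluator as an
instance of a Church-style representation. They index terms by both a dynamic
and a static type, and our two indices follow this idea. Their object language is
simply typed, and the output is code of a staged metalanguage. The doubling of
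type variables in $\tau^\bullet$ is as in parametricity translations
\cite{bernardy}.

Sp\l{}awski and Urzyczyn \cite{splawski} show that recursive types cannot be
implemented in System F by $\beta$-reduction. This is compatible with
Lemma~\ref{lem:tree}, where a destructor returns an $\eta$-expansion of the
stored subtree. Building that expansion into quotation is what allows us to work
with $\beta$-conversion alone.

\section{Conclusions and Further Work}\label{sec:conclusion}

We have shown that System F and \Fw{} have typed self-evaluators without
recursive types, type analysis or any other extension. The representations which
support them
\begin{itemize}
  \item cover all closed terms of the calculus,
  \item are obtained by structural recursion, without evaluation,
  \item can be run and traversed, and
  \item are returned by the evaluators in the same form in which they are
        consumed.
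\end{itemize}

Several questions remain. In System F we hid the second index in order to give
the evaluators their usual types. As a result, we have no polymorphic operation
which applies one closed representation to another, and we do not know whether
System F has a representation with both features.

Types are represented as types, so they cannot be inspected by terms. For the
Calculus of Constructions this is a more serious restriction, since terms occur
in types. It would be interesting to find the right notion of self-evaluator in
that setting.

Finally, we have not analyzed cost. Our partial evaluator normalizes completely,
which can greatly increase the size of a program. A natural next step is to look
for an algebra which contracts only selected redexes, along the lines of
\cite{bp18}.

\end{document}
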